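\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}

\title{A Short Proof of Frobenius Divisibility\\ for Drinfeld Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $H$ be a finite-dimensional semisimple Hopf algebra over an algebraically
closed field $k$ of characteristic $0$. Kaplansky's sixth conjecture \cite{Ka}
predicts that the dimension of every irreducible $H$-module divides $\dim H$.
Etingof and Gelaki \cite[Theorem 1.4]{EG} showed that the dimension of every
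irreducible module over the Drinfeld double $D(H)$ divides $\dim H$, which
settles the conjecture for quasitriangular $H$. They used modular categories and
the Verlinde formula. Schneider \cite{S} used instead the class equation of Kac
and Zhu (see \cite{L}), and Jacoby and Lorenz \cite{JL} used the theory of
Casimir elements of symmetric algebras. All three proofs start from the
semisimplicity of $D(H)$ and from Drinfeld's isomorphism between its character
algebra and its center, and then bring in one of these further theories.

In this paper we prove the Etingof--Gelaki theorem ({\bf Theorem \ref{main}}) by
computing a single trace in two ways. An irreducible $D(H)$-module $V$ gives a
central element $z_{V\ot V^*}$ of $D(H)$. Multiplication by this element is the
transpose of an operator whose trace is $(\dim H)^2$. On the other hand, each
matrix block of $D(H)$ contributes to the trace $(\dim V)^2$ times an algebraic
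integer. This requires neither Drinfeld's isomorphism nor any of the three
theories, and the semisimplicity of $D(H)$ is obtained along the way. Beyond
the definition of the double and elementary algebra, we quote only the
Larson--Radford theorem $S^2=\id$, which the earlier proofs also use.

We then recover Kaplansky's conjecture for quasitriangular Hopf algebras in
{\bf Theorem \ref{qt}}, and Schneider's extension to factorizable Hopf algebras
in {\bf Theorem \ref{fact}}. The sources of the individual steps are given in
Remark \ref{credit}.

\section{The Dimension of an Irreducible\\ $D(H)$-Module Divides $\dim H$}

All modules are finite-dimensional left modules. We write $\chi_U$ for the
character of a module $U$, and $\Delta(a)=\sum a_1\ot a_2$. Put $D=D(H)$ and
$N=\dim D=(\dim H)^2$. The regular module is also denoted by $D$, and
$U^D=\{u\in U\mid au=\varepsilon(a)u \text{ for all } a\in D\}$.

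Recall (\cite{Dr1}, \cite[Chapter IX]{Kas}) that $D$ contains $H$ and
$H^{*\mathrm{cop}}$ as Hopf subalgebras, and that multiplication
$H^*\ot H\to D$ is bijective. If $\{h_i\}$ and $\{h^i\}$ are dual bases of $H$
and $H^*$, then $R=\sum_i h_i\ot h^i$ satisfies
$(\varepsilon\ot\id)(R)=(\id\ot\varepsilon)(R)=1$ and, for $a\in D$,
\begin{equation}\label{R}
\begin{gathered}
R\Delta(a)=\Delta^{\mathrm{op}}(a)R,\\
(\Delta\ot\id)(R)=R_{13}R_{23},\qquad (\id\ot\Delta)(R)=R_{13}R_{12}.
\end{gathered}
\end{equation}
By the theorem of Larson and Radford \cite{LR1,LR2}, the antipode of a
finite-dimensional semisimple Hopf algebra in characteristic $0$ is an
involution. So $S^2=\id$ on $H$, hence on $H^{*\mathrm{cop}}$, and hence on
$D$. Set
\begin{equation}\label{Q}
Q=R_{21}R=\sum_{i,j}h^jh_i\ot h_jh^i.
\end{equation}
The elements $h^jh_i$ form a basis of $D$. So do the elements $h_jh^i$, since
$S$ carries them to the basis $S(h^i)S(h_j)$.

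The {\em partial trace} $\Tr_W:\Hom_k(U\ot W,U'\ot W)\to\Hom_k(U,U')$ is the
linear map $f\ot g\mapsto\Tr(g)f$. It is defined in the same way when $W$ is
the first factor.

\begin{Lemma}\label{partial}
If $F:U\ot W\to U'\ot W$ or $F:W\ot U\to W\ot U'$ is $D$-linear, then so is
$\Tr_W(F):U\to U'$.
\end{Lemma}
\begin{proof}
Let $a\in D$. Since $S^2=\id$, applying $S$ to
$\sum S(a_1)a_2=\varepsilon(a)1$ gives $\sum S(a_2)a_1=\varepsilon(a)1$. Thus
\[
a\ot1=\sum\Delta(a_1)(1\ot S(a_2))=\sum(1\ot S(a_2))\Delta(a_1).
\]
In the first case, the linearity of $F$ and the cyclicity of the trace on $W$
give
\[
\Tr_W(F)\,a=\sum\Tr_W\bigl(F\Delta(a_1)(1\ot S(a_2))\bigr)
=\sum\Tr_W\bigl((1\ot S(a_2))\Delta(a_1)F\bigr)=a\Tr_W(F).
\]
The second case is the same argument for $D^{\mathrm{cop}}$, whose antipode is
$S^{-1}=S$.
\end{proof}

We apply this lemma twice, first to $\Delta$ and then to $Q$. For a $D$-module
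$U$ define
\[
T_U=(\id\ot\chi_U)\circ\Delta\in\End_k(D),\qquad z_U=(\id\ot\chi_U)(Q)\in D.
\]

\begin{Lemma}\label{integral}
The algebra $D$ is semisimple, and $\Tr(T_U)=N\dim U^D$ for all $U$.
\end{Lemma}
\begin{proof}
View $\Delta$ as a $D$-linear map $D\ot k\to D\ot D$. Its partial trace over
the first factor is a map $k\to D$; let $t$ be the image of $1$. By definition,
\[
\varphi(t)=\Tr\bigl((\id\ot\varphi)\circ\Delta\bigr)\qquad(\varphi\in D^*).
\]
In particular $\varepsilon(t)=N$. By Lemma \ref{partial}, $at=\varepsilon(a)t$
for all $a\in D$. So $t/N$ acts on every module $U$ as a projection onto $U^D$,
and $\Tr(T_U)=\chi_U(t)=N\dim U^D$. These projections commute with module maps,
so taking invariants is exact. Hence $\Hom_D(U,-)=(-\ot U^*)^D$ is exact for
every $U$, and $D$ is semisimple.
\end{proof}

\begin{Lemma}\label{central}
For all $D$-modules $U$ and $W$, the element $z_W$ is central, and
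\[
\mathrm{(a)}\ z_{U\ot W}=z_Uz_W,\qquad
\mathrm{(b)}\ \chi_U(z_W)=\chi_W(z_U),\qquad
\mathrm{(c)}\ \chi_D(z_W)=\Tr(T_W).
\]
\end{Lemma}
\begin{proof}
By (\ref{R}), $Q$ commutes with $\Delta(D)$, so it acts $D$-linearly on
$D\ot W$. Its partial trace over $W$ is left multiplication by $z_W$, so $z_W$
is central by Lemma \ref{partial}. Also by (\ref{R}),
\[
(\id\ot\Delta)(Q)=R_{21}R_{31}R_{13}R_{12}=R_{21}Q_{13}R_{12}.
\]
Applying $\chi_W$ to the third factor, we get
\begin{equation}\label{slide}
(\id\ot T_W)(Q)=R_{21}(z_W\ot1)R=(z_W\ot1)Q.
\end{equation}
Since $\chi_U\circ T_W=\chi_{U\ot W}$, applying $\id\ot\chi_U$ to (\ref{slide})
gives (a). The two sides of (b) are the traces of $R_{21}R$ and $RR_{21}$ on
$U\ot W$, so they are equal. Finally, by (\ref{Q}) we have
$Q=\sum_\alpha x_\alpha\ot y_\alpha$, where $\{x_\alpha\}$ and $\{y_\alpha\}$
are bases of $D$. Then (\ref{slide}) says that the matrix of multiplication by
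$z_W$ in the first basis is the transpose of the matrix of $T_W$ in the second.
This gives (c).
\end{proof}

\begin{Theorem}\label{main}
The dimension of every irreducible $D(H)$-module divides $\dim H$.
\end{Theorem}
\begin{proof}
Let $\Irr D$ be a set of representatives of the irreducible modules. For an
irreducible module $V$, let $\omega_V(U)$ be the scalar by which the central
element $z_U$ acts on $V$. The function $\omega_V$ is additive on direct sums,
is multiplicative on tensor products by (a), and has $\omega_V(k)=1$. So the
$\mathbb Z$-span of the finitely many numbers $\omega_V(W)$, $W\in\Irr D$, is a
ring. These numbers are therefore algebraic integers.

Fix an irreducible module $V$ of dimension $d$. Then $V^*$ is irreducible too,
and $(V\ot V^*)^D=\End_D(V)=k$. By (a), (c) and Lemma \ref{integral},
\[
\chi_D(z_Vz_{V^*})=\Tr(T_{V\ot V^*})=N.
\]
We compute the same trace from $D\cong\bigoplus_{W\in\Irr D}\End_k(W)$. The
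block of $W$ contributes
\[
(\dim W)^2\,\omega_W(V)\,\omega_W(V^*)=\chi_W(z_V)\,\chi_W(z_{V^*})
\overset{\mathrm{(b)}}{=}\chi_V(z_W)\,\chi_{V^*}(z_W)
=d^2\,\omega_V(W)\,\omega_{V^*}(W).
\]
Therefore
\begin{equation}\label{sum}
\frac{N}{d^2}=\sum_{W\in\Irr D}\omega_V(W)\,\omega_{V^*}(W).
\end{equation}
The left side is rational and the right side is an algebraic integer. Hence
$d^2$ divides $N=(\dim H)^2$, and $d$ divides $\dim H$.
\end{proof}

\begin{Example}
Let $H=kG$ for a finite group $G$, and let $V$ be an irreducible $G$-module,
viewed as a $D$-module concentrated in degree $1\in G$. For a $D$-module
$W=\bigoplus_g W_g$, the element $z_W$ acts on $V$ as $\sum_g(\dim W_g)\,g$, an
integer combination of class sums. In this case (\ref{sum}) amounts to
$\sum_g\chi_V(g)\chi_V(g^{-1})=|G|$, and Theorem \ref{main} gives Frobenius'
theorem that $\dim V$ divides $|G|$.
\end{Example}

\section{Quasitriangular and Factorizable Hopf Algebras}

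The first consequence is deduced as in \cite[Theorem 1.5]{EG}.

\begin{Theorem}\label{qt}
If $H$ is quasitriangular, then the dimension of every irreducible $H$-module
divides $\dim H$.
\end{Theorem}
\begin{proof}
For a quasitriangular $H$, the identity map of $H$ extends to a Hopf algebra
map $D(H)\to H$ \cite{Dr2}. Every irreducible $H$-module is thus an irreducible
$D(H)$-module, and Theorem \ref{main} applies.
\end{proof}

A finite-dimensional quasitriangular Hopf algebra $(A,R)$ is called
{\em factorizable} if $R_{21}R=\sum_\alpha x_\alpha\ot y_\alpha$ for two bases
$\{x_\alpha\}$ and $\{y_\alpha\}$ of $A$. The next result is due to Schneider
\cite{S}.

\begin{Theorem}\label{fact}
Let $A$ be a semisimple factorizable Hopf algebra over $k$, and let $V$ be an
irreducible $A$-module. Then $(\dim V)^2$ divides $\dim A$.
\end{Theorem}
\begin{proof}
The proof that $d^2$ divides $N$ used only the axioms for $R$, the identity
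$S^2=\id$, and the two bases in (\ref{Q}). It therefore applies to $A$ with
$N=\dim A$.
\end{proof}

\begin{Remark}\label{credit}
The statements proved above are known, and the contribution of this paper is
the shorter route. Lemma \ref{partial} is the standard property of partial
quantum traces. The description of the integral by a trace in Lemma
\ref{integral} goes back to Larson and Radford \cite{LR1} (see also \cite{Ku}),
and the deduction of semisimplicity is Maschke's argument. The factorizability
of the double is from \cite{RS}. The centrality of $z_W$ and part (a) of Lemma
\ref{central} are Drinfeld's \cite{Dr2}, and (\ref{slide}) is a form of the
multiplicativity of the Drinfeld map used by Schneider \cite{S}. The resulting
formula $\chi_D(z_U)=N\dim U^D$ expresses the known compatibility of that map
with integrals (compare with \cite[Proposition 11]{JL}).

Equation (\ref{sum}) is the diagonal case of the orthogonality relation for the
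$s$-matrix, whose usual proof also passes through $V\ot V^*$
\cite[Section 3.1]{BK}. The idea of reading divisibility from it is that of
\cite[Lemma 1.2]{EG}, where the relation is quoted from the theory of modular
categories. Here it follows from the transposition in part (c).
\end{Remark}

\begin{Remark}
The proofs in \cite{EG,S,JL} all need the elements $z_W$ to span the center of
$D$. This makes the $s$-matrix invertible in \cite{EG}. In \cite{S,JL} it
isolates the block of $V$ by a primitive idempotent of the character algebra,
to which a separate divisibility theorem is then applied. Our argument does not
isolate any block, because the symmetry (b) makes the contribution of
{\em every} block divisible by $d^2$. For this reason we never need to know
that the $z_W$ span the center, that the functions $\omega_V$ are distinct, or
that the character algebra is semisimple. Further treatments of the theorem
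appear in \cite{TZ,T}; we have not consulted them, and this comparison does not
cover them.
\end{Remark}

\end{document}
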